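\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ve}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ddbar}{\frac{\sqrt{-1}}{2\pi}\partial\overline{\partial}}
\newcommand{\heat}{(\partial_t-\Delta)}

\begin{document}

\centerline{\bf\large A SHORT PROOF OF COLLAPSING FOR THE K\"AHLER-RICCI FLOW}
\smallskip
\centerline{\bf\large ON PROJECTIVE BUNDLES}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Song, Sz\'ekelyhidi and Weinkove proved that, for suitable initial classes, the K\"ahler-Ricci flow on a projective bundle converges to the base in the Gromov-Hausdorff sense along a sequence of times. We give a short proof in which the upper and lower bounds for the metric are two cases of one Bochner inequality.
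\end{abstract}

\section{Introduction}

Let $B$ be a compact connected K\"ahler manifold, $E\to B$ a holomorphic vector bundle of rank $r\ge 2$, and $\pi:X=\PP(E)\to B$ its projectivization. Given a K\"ahler metric $\omega_0$ on $X$, let $\omega=\omega(t)$ be the maximal solution of the K\"ahler-Ricci flow
\begin{equation}\label{krf}
\partial_t\omega=-\Ric(\omega),\qquad \omega(0)=\omega_0,\qquad 0\le t<T.
\end{equation}
The class $[\omega(t)]=[\omega_0]-t\,c_1(X)$ must stay positive on the lines in a fiber, so $T<\infty$. Our standing hypothesis is that $B$ carries a K\"ahler metric $\omega_B$ with
\begin{equation}\label{class}
[\omega_0]-T\,c_1(X)=[\pi^*\omega_B].
\end{equation}

We give a new proof of the following theorem of Song, Sz\'ekelyhidi and Weinkove \cite[Theorem 1.1]{SSW}. They take $B$ to be projective, which will not be needed here.

\begin{theorem}\label{main}
Under the hypothesis \eqref{class}, there are times $t_i\to T$ for which $(X,\omega(t_i))$ has Gromov-Hausdorff limit $(B,d_\infty)$, where $d_\infty$ is a distance on $B$ uniformly equivalent to the distance of $\omega_B$.
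\end{theorem}

As in \cite{SSW}, the theorem comes from estimates valid for all $t\in[0,T)$ (Lemmas \ref{bounds} and \ref{fibers}):
\begin{enumerate}
\item[(i)] $C^{-1}\pi^*\omega_B\le\omega(t)\le C\omega_0$;
\item[(ii)] each fiber has diameter at most $C_p(T-t)^{1/p}$, for any $p>2$.
\end{enumerate}
The main difficulty is the upper bound in (i). We obtain it by completing $d\pi$ to a pair of surjective holomorphic bundle maps
\[
\pi^*W\xrightarrow{\ \ e\ \ }T_X\xrightarrow{\ d\pi\ }\pi^*T_B ,
\]
where $W=\pi_*T_X$ is a vector bundle on $B$ and $e$ evaluates a vector field at a point. One application of the maximum principle shows that every holomorphic map between $T_X$ and a bundle pulled back from $B$ has bounded norm along the flow. For $d\pi$ this is the lower bound in (i), and for $e$ it is the upper bound. Estimate (ii) then follows from Morrey's inequality.

We now compare this with earlier work. The basic example is the blow-up of $\PP^2$ at a point, viewed as a $\PP^1$-bundle over $\PP^1$. Its collapse to the base was conjectured by Feldman-Ilmanen-Knopf \cite{FIK} and proved for $U(2)$-invariant metrics by Song-Weinkove \cite{SW1}. The general proof in \cite{SSW} gets the lower bound in (i) from a $C^0$ estimate for a parabolic Monge-Amp\`ere equation and the Schwarz lemma of Song-Tian \cite{ST}. For the upper bound it builds singular product metrics over Zariski open subsets of $B$, estimates their degeneration by comparing Fubini-Study metrics, and applies a weighted Aubin-Yau-Cao inequality on each of these sets, using the sign of the curvature of the fiber. All of these steps are replaced here by Lemmas \ref{barrier}--\ref{bounds}.

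The closest precedent for our argument is the work of Shen \cite{Sh}. It rests on an observation of Song-Weinkove \cite{SW2}: if $V$ is a holomorphic vector field, then $\log|V|^2$ is a subsolution of the heat equation along the flow. Shen uses this to bound the metric in the fiber directions when the fiber is a projective space blown up at a point, and notes that the symmetry of the fiber takes the place of its curvature. In that work the bundle is trivialized over Zariski open sets, the base directions require a separate trace estimate following Fu-Zhang \cite{FZ}, and the lower bound is a further input. Our contribution is to allow coefficients in an arbitrary bundle on $B$, so that the single global section $e$ controls all directions and obeys the same estimate as $d\pi$. The auxiliary function in Lemma \ref{barrier} is the familiar Ricci potential of \cite{Z,JST}.

Much more is now known by deeper methods. Jian-Song proved Type I curvature bounds and the sharp rate $(T-t)^{1/2}$ in (ii) for projective bundles over a projective base \cite{JS1}. For general finite time singularities they proved Gromov-Hausdorff convergence, without subsequences, to a space homeomorphic to the target of the associated contraction \cite{JS2}. That proof uses their Type I scalar curvature estimate and Bamler's heat kernel bounds \cite{Ba}. We use none of these results.

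Section \ref{sec:est} contains the proofs of (i) and (ii). In Section \ref{sec:GH} we deduce Theorem \ref{main}, and then show by a short additional argument that the subsequence can be dropped.

\section{The main estimates}\label{sec:est}

Let $n=\dim_{\mathbb C}X$, and let $T_X$, $T_B$ be the holomorphic tangent bundles. We write $\omega=\frac{\sqrt{-1}}{2\pi}g_{i\bar j}\,dz^i\wedge d\bar z^j$ and $\Ric(\omega)=-\ddbar\log\det g$, so that \eqref{krf} reads $\partial_tg_{i\bar j}=-R_{i\bar j}$. The Laplacian $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ and the scalar curvature $R=g^{i\bar j}R_{i\bar j}$ are those of $g=g(t)$. Constants denoted by $C$ are independent of $t$ and may change at each occurrence.

We begin with a function that will absorb curvature terms coming from the base.

\begin{lemma}\label{barrier}
There is a smooth function $v$ on $X\times[0,T)$ with
\[
\heat v=\tr_\omega\pi^*\omega_B\qquad\text{and}\qquad v\le C.
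\]
\end{lemma}

\begin{proof}
Put $\eta(t)=\omega-(T-t)\Ric(\omega)-\pi^*\omega_B$. By \eqref{class} and the $\partial\overline\partial$-lemma, $\eta(0)=\ddbar v_0$ for a smooth real function $v_0$. Define
\[
v(t)=v_0+\int_0^t\big(n-(T-s)R(s)\big)\,ds.
\]
Since $\partial_t\log\det g=-R$, we have $\partial_t\Ric(\omega)=\ddbar R$, and so $\partial_t\eta=-(T-t)\ddbar R$. Hence $\eta=\ddbar v$ for all $t$. Taking the trace gives
\[
\Delta v=n-(T-t)R-\tr_\omega\pi^*\omega_B=\partial_tv-\tr_\omega\pi^*\omega_B .
\]
Finally $\heat R=|\Ric|^2\ge0$, so $R\ge\min_X R(0)$ by the maximum principle. As $T<\infty$, this bounds $v$ from above.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{sections}
Let $(W,h)$ be any Hermitian holomorphic vector bundle on $B$, and let $S$ be either $T_X$ or $T_X^*$. If $\sigma$ is a holomorphic section of $S\otimes\pi^*W$, then its norm with respect to $g(t)$ and $h$ is uniformly bounded on $X\times[0,T)$.
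\end{lemma}

\begin{proof}
For a Hermitian holomorphic bundle $G$ on $X$ with Chern curvature $\Theta$, write $K_G=g^{i\bar j}\Theta_{i\bar j}$. The Bochner formula for a holomorphic section \cite[Chapter III, \S1]{K}, applied to $\sigma$, says that
\[
\Delta|\sigma|^2=|\nabla\sigma|^2-\langle(K_S\otimes1)\sigma,\sigma\rangle-\langle(1\otimes K_{\pi^*W})\sigma,\sigma\rangle .
\]
Because $g$ is K\"ahler, $K_{T_X}$ is the Ricci endomorphism, and $K_{T_X^*}$ is minus its transpose. For either choice of $S$, the flow equation therefore gives
\[
\partial_t|\sigma|^2=-\langle(K_S\otimes1)\sigma,\sigma\rangle .
\]
The curvature of $\pi^*W$ is pulled back from the compact manifold $B$. Thus $K_{\pi^*W}\le A\,(\tr_\omega\pi^*\omega_B)\,\mathrm{Id}$ for a constant $A\ge0$ depending only on $h$ and $\omega_B$. When we subtract the two identities the Ricci terms cancel, leaving
\[
\heat|\sigma|^2\le-|\nabla\sigma|^2+A\,(\tr_\omega\pi^*\omega_B)\,|\sigma|^2 .
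\]
As $\sigma$ is holomorphic, $\partial|\sigma|^2=\langle\nabla\sigma,\sigma\rangle$, so $\big|\partial|\sigma|^2\big|^2\le|\sigma|^2|\nabla\sigma|^2$. Wherever $\sigma\ne0$ we obtain
\[
\heat\log|\sigma|^2=\frac{\heat|\sigma|^2}{|\sigma|^2}+\frac{\big|\partial|\sigma|^2\big|^2}{|\sigma|^4}\le A\tr_\omega\pi^*\omega_B .
\]
By Lemma \ref{barrier}, the function $Q=\log|\sigma|^2-Av$ satisfies $\heat Q\le0$ on this set, and it tends to $-\infty$ at the zeros of $\sigma$. The maximum principle gives $Q\le\sup_XQ(0)$. Hence $\log|\sigma|^2\le C+Av\le C$.
\end{proof}

We apply this to two sections.

\begin{lemma}\label{bounds}
On $X\times[0,T)$ we have $C^{-1}\pi^*\omega_B\le\omega\le C\omega_0$.
\end{lemma}

\begin{proof}
The differential $d\pi$ is a holomorphic section of $T_X^*\otimes\pi^*T_B$. Lemma \ref{sections} gives
\begin{equation}\label{schwarz}
\tr_\omega\pi^*\omega_B=|d\pi|^2\le C,
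\end{equation}
which implies the lower bound.

For the upper bound, let $W=\pi_*T_X$. Its sections over an open set $U\subset B$ are, by definition, the holomorphic vector fields on $\pi^{-1}(U)$. To see that $W$ is a vector bundle, take a coordinate ball $U$ with $\pi^{-1}(U)\cong U\times\PP^{r-1}$. Let $V_1,\dots,V_N$ consist of the coordinate vector fields of $U$ and a basis of the finite dimensional space $H^0(\PP^{r-1},T_{\PP^{r-1}})$. A holomorphic vector field defined over an open subset of $U$ has base components that are constant on each compact fiber, and its vertical component is a holomorphic family of elements of $H^0(\PP^{r-1},T_{\PP^{r-1}})$. So it is uniquely of the form $\sum_k (f_k\circ\pi)V_k$ with $f_k$ holomorphic. In other words, the $V_k$ form a local frame for $W$.

Evaluating a vector field at a point defines a holomorphic bundle map $e:\pi^*W\to T_X$. The $V_k$ span every tangent space of $\pi^{-1}(U)$, since $\mathrm{PGL}_r(\mathbb C)$ acts transitively on $\PP^{r-1}$. Thus $e$ is surjective. Fix a Hermitian metric $h$ on $W$. By compactness of $X$, every $\xi\in T_X$ can be written as $e(w)$ with $|w|_h\le C|\xi|_{g(0)}$. Lemma \ref{sections}, applied to the section $e$ of $T_X\otimes\pi^*W^*$, now gives
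\[
|\xi|_{g(t)}\le|e|_{g(t),h}\,|w|_h\le C|\xi|_{g(0)} .\qedhere
\]
\end{proof}

It remains to shrink the fibers $F_b=\pi^{-1}(b)$. As in \cite{SW2,SSW}, we play the upper bound against the small area of a projective line.

\begin{lemma}\label{fibers}
For each $p>2$ there is a constant $C_p$ with $\diam(F_b,g(t)|_{F_b})\le C_p(T-t)^{1/p}$ for all $b\in B$ and $t\in[0,T)$.
\end{lemma}

\begin{proof}
A fixed Hermitian metric on $E$ gives each fiber a Fubini-Study metric. This makes every projective line $\ell$ in a fiber into a round sphere of one fixed size, with K\"ahler form $\omega_\ell$. By compactness, $\omega_0|_\ell\le C\omega_\ell$ with $C$ independent of $\ell$. Write $\omega(t)|_\ell=\rho\,\omega_\ell$. Lemma \ref{bounds} and the identity $[\omega(t)]=(1-\frac tT)[\omega_0]+\frac tT[\pi^*\omega_B]$ give
\[
\rho\le C,\qquad \int_\ell\rho\,\omega_\ell=\Big(1-\frac tT\Big)\int_\ell\omega_0\le C(T-t).
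\]
Any two points $x,y\in F_b$ lie on such a line $\ell$. Let $f$ be the distance from $x$ in $(\ell,g(t)|_\ell)$. Then $f$ is Lipschitz, and $|df|^2\le\rho$ almost everywhere in the round metric. Morrey's inequality on the round sphere bounds the oscillation of a Lipschitz function by a multiple of the $L^p$ norm of its gradient when $p>2$. Therefore
\[
f(y)=f(y)-f(x)\le C_p\Big(\int_\ell\rho^{p/2}\,\omega_\ell\Big)^{1/p}\le C_p(T-t)^{1/p}.\qedhere
\]
\end{proof}

\section{Gromov-Hausdorff convergence}\label{sec:GH}

Denote by $d_t$ the distance of $\omega(t)$ on $X$, and by $d_B$ the distance of $\omega_B$ on $B$. The passage from the estimates to Theorem \ref{main} is the compactness argument of \cite{SSW}.

\begin{lemma}\label{limit}
Every sequence of times tending to $T$ has a subsequence $t_i$ such that
\[
d_{t_i}(x,y)\to d_\infty(\pi(x),\pi(y))\quad\text{uniformly on }X\times X,
\]
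where $d_\infty$ is a distance on $B$ with $C^{-1}d_B\le d_\infty\le Cd_B$.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{twosided}
C^{-1}d_B(\pi(x),\pi(y))\le d_t(x,y)\le C\,d_B(\pi(x),\pi(y))+C(T-t)^{1/3}.
\end{equation}
The left inequality follows from the lower bound in Lemma \ref{bounds}. For the right one, lift a minimizing geodesic from $\pi(x)$ to $\pi(y)$ to a path that starts at $x$ and is $g(0)$-orthogonal to the fibers. Its $g(0)$-length is at most $C\,d_B(\pi(x),\pi(y))$, and by Lemma \ref{bounds} so is its $g(t)$-length. The path ends in the fiber through $y$, where we apply Lemma \ref{fibers} with $p=3$.

Lemma \ref{bounds} also gives $d_t\le Cd_0$. By the triangle inequality, the functions $d_t$ are then uniformly bounded and uniformly Lipschitz on $X\times X$. The Arzel\`a-Ascoli theorem yields a subsequence converging uniformly to a pseudodistance $D$. Passing to the limit in \eqref{twosided}, we find that $D(x,y)$ is uniformly equivalent to $d_B(\pi(x),\pi(y))$. In particular $D(x,y)=0$ exactly when $\pi(x)=\pi(y)$, so $D$ descends to a distance $d_\infty$ on $B$ with the stated bounds.
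\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Gromov-Hausdorff distance between two metric spaces is at most half the distortion of any correspondence between them \cite[Theorem 7.3.25]{BBI}. The graph of the surjection $\pi$ is a correspondence. With $t_i$ and $d_\infty$ as in Lemma \ref{limit}, we get
\[
d_{\mathrm{GH}}\big((X,d_{t_i}),(B,d_\infty)\big)\le\frac12\sup_{x,y\in X}\big|d_{t_i}(x,y)-d_\infty(\pi(x),\pi(y))\big|\longrightarrow0 .\qedhere
\]
\end{proof}

Theorem \ref{main} is now proved. We add an elementary proof that the limit does not depend on the sequence, a fact which also follows from \cite{JS2}. The idea is that the heat equation along a Ricci flow does not increase Lipschitz constants. This is dual to the Wasserstein monotonicity of \cite{MT,Ba}, which is used to compare distances at different times in \cite{ZZ,JS2}.

\begin{proposition}
The functions $d_t$ converge uniformly as $t\to T$. Hence Theorem \ref{main} holds without passing to a sequence of times.
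\end{proposition}

\begin{proof}
Let $D=\lim d_{t_i}$ be a limit as in Lemma \ref{limit}. It suffices to show that $D\le\liminf_{t\to T}d_t$. Indeed, any two such limits are then equal, and Lemma \ref{limit} gives convergence of the whole family.

Fix $x\in X$ and $\ve>0$. The function $f=D(x,\cdot)$ is pulled back from a continuous function on $B$, so $|f-\psi|\le\ve$ for some $\psi$ pulled back from a smooth function on $B$. By \eqref{schwarz}, $|\Delta\psi|\le C_\psi$ for all $t$. Choose $s=t_i$ so close to $T$ that $|d_s-D|\le\ve$ and $C_\psi(T-s)\le\ve$. By mollification, there is a smooth function $u(s)$ within $\ve$ of $d_s(x,\cdot)$ that is $1$-Lipschitz for $d_s$. Extend it to a solution of $\heat u=0$ on $X\times[s,T)$. Along the flow,
\[
\heat|\partial u|^2=-|\nabla\partial u|^2-|\partial\overline\partial u|^2\le0,
\]
so $u(t)$ is $1$-Lipschitz for $d_t$. Also $|u-\psi|\le3\ve$ at time $s$ and $|\heat(u-\psi)|\le C_\psi$. The maximum principle gives $|u-\psi|\le4\ve$, and so $|u-f|\le5\ve$, for all $t\in[s,T)$. For these $t$ and all $y\in X$,
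\[
D(x,y)=f(y)-f(x)\le u(y,t)-u(x,t)+10\ve\le d_t(x,y)+10\ve .\qedhere
\]
\end{proof}

\begin{remark}
The authors of \cite{SSW} suggest that their theorem should extend to fibers with nonnegative bisectional curvature. The proof above makes no use of the curvature of the fiber. It applies to any holomorphic fiber bundle $X\to B$ of compact K\"ahler manifolds satisfying \eqref{class}, provided the fiber is connected and its tangent spaces are spanned by global holomorphic vector fields. For example, the fiber may be any flag manifold.

Lemmas \ref{barrier}--\ref{bounds} need no change. In Lemma \ref{fibers}, replace $(\ell,\omega_\ell)$ by the whole fiber $(F_b,\omega_0|_{F_b})$, of complex dimension $k$, and let $\rho$ be the trace of $\omega(t)|_{F_b}$ with respect to $\omega_0|_{F_b}$. Then $\rho\le C$ and
\[
\int_{F_b}\rho\,\omega_0^k=k\int_{F_b}\omega(t)\wedge\omega_0^{k-1}\le C(T-t).
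\]
For $p>2k$, Morrey's inequality holds on $F_b$ with a constant independent of $b$, since $B$ is compact. This gives $\diam(F_b,g(t)|_{F_b})\le C_p(T-t)^{1/p}$, and Section \ref{sec:GH} goes through with $1/p$ in place of $1/3$.
\end{remark}

\end{document}
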